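\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\medskip\refstepcounter{punct}{\bf\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\bbS{\mathbb S}
\def\OO{\mathrm O}\def\SO{\mathrm{SO}}\def\UU{\mathrm U}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}
\def\Sym{\mathop{\mathrm{Sym}}\nolimits}\def\End{\mathop{\mathrm{End}}\nolimits}
\def\Dom{\mathop{\mathrm{Dom}}\nolimits}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cF{\mathcal F}\def\cJ{\mathcal J}
\def\frg{\mathfrak g}\def\frS{\mathfrak S}\def\bfe{\mathbf e}
\def\cl{\mathrm{cl}}\def\qu{\mathrm q}
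\def\la{\langle}\def\ra{\rangle}\def\wt{\widetilde}
\def\phi{\varphi}\def\kappa{\varkappa}\def\le{\leqslant}\def\ge{\geqslant}
\def\qed{\hfill$\square$\smallskip}

\begin{document}

\begin{center}
\Large\bf
Fock spaces and Howe duality\\
for infinite-dimensional pairs\\
with tensor embeddings of $\OO(\infty)$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Let $\OO(\infty)$ act on a group $G$ in which elements with orthogonal supports commute. We prove that every spherical representation of $G\rtimes\OO(\infty)$ is the space of invariants of a compact group in a boson--fermion Fock space, and that Howe duality holds in this space. We then take for $G$ a classical group acting on tensors of degree $k$, with $\OO(\infty)$ acting by $l\mapsto l^{\otimes k}$, and describe all admissible representations. They have type I, and tensor products of irreducible ones decompose discretely. The spherical functions come from the Weil and spinor representations, with shifts that are polynomial in a classical Gaussian field. This field is absent for $k=1$ and unavoidable for $k\ge2$.}

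\section{Introduction}

\punct{Admissible and spherical representations.}
Let $V$ be the Euclidean space of finitely supported real sequences, with basis $e_1,e_2,\dots$, and let $L=\OO(\infty)=\bigcup\OO(n)$. The letters $E$, $E'$ always denote finite-dimensional subspaces of $V$, and $\OO(E^\perp)\subset L$ is the pointwise stabilizer of $E$.

For a unitary representation $M$ of $L$, continuous on each $\OO(n)$, let $M(E)$ be the space of $\OO(E^\perp)$-fixed vectors. We call $M$ {\it tame} if $\bigcup M(E)$ is dense. By the theorem of Kirillov and Olshanski (see \cite{Olsh-fin}, \cite{Ner-book}), tame representations are the direct sums of the Schur functors $\bbS_\kappa(\ell_2)$ of the complex space $\ell_2$. They extend by weak continuity to all real contractions.

A unitary representation $\rho$ of a group containing $L$ is {\it admissible} if it is tame on $L$. It is {\it spherical} if it is irreducible and has an $L$-fixed unit vector $\Omega$. Then $\la\rho(g)\Omega,\Omega\ra$ is its {\it spherical function}.

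\punct{Earlier results and questions.}
For infinite-dimensional symmetric pairs, Olshanski \cite{OlshGB} constructed admissible representations by decomposing Fock spaces under a compact dual group, and conjectured that his construction is complete. The spherical functions of these pairs are known, see \cite{VK}, \cite{OlshGB}, \cite{Pick}. Nessonov classified the admissible representations of the complex groups $\GL(\infty)$, $\Sp(2\infty)$, $\OO(2\infty)$ in \cite{Ness}, and the spherical representations of products of copies of $\GL(\infty)$ in \cite{Ness2}.

Neretin \cite{Ner} showed that sphericity does not require a symmetric pair. It holds for all {\it pure} pairs, in which a product of groups $\OO(\infty)$, $\UU(\infty)$, $\Sp(\infty)$ is embedded block-diagonally into a classical group. He conjectured that the representations have type I, that there are countably many with a given spherical character, that restrictions have discrete spectrum, and that the spherical ones come from the Fock construction \cite[4.1]{Ner}. He also asked whether any theory survives for embeddings such as $l\mapsto l\otimes l$ \cite[4.2]{Ner}. In the commutative setting, tensor actions of $\OO(\infty)$ are understood through the theorems of Aldous and Kallenberg on rotatable arrays \cite{Ald}, \cite{Kal}.

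We show that the Fock space and the dual group are forced by a single commutation property. We then use this to describe the representations for tensor embeddings of every degree.

\punct{Local groups.}
A {\it local group} is a group $G$ with an action of $L$ by automorphisms and an increasing family of subgroups $G(E)$ with union $G$, such that

\smallskip
--- $lG(E)l^{-1}=G(lE)$ for $l\in L$, and $\OO(E^\perp)$ centralizes $G(E)$;

--- $G(E)$ commutes with $G(E')$ whenever $E\perp E'$.
\smallskip

\noindent
If the $G(E)$ are Lie groups, representations are assumed continuous on them. We study the pair $(G\rtimes L,L)$.

Let $\rho$ be admissible and $g\in G(E)$. Choose $l_n\in L$ with $l_nE\perp\R^n$. Matrix elements of $\rho(l_ngl_n^{-1})$ between vectors of $M(\R^p)$ depend neither on $n\ge p$ nor on the choice of $l_n$. Hence there is a weak limit $\rho_\infty(g)$, and it commutes with $G\rtimes L$. We say that $\rho$ {\it has character} $\phi$ if $\rho_\infty(g)=\phi(g)\cdot1$ for all $g\in G$. This is the spherical character of \cite{Ner} and the asymptotic spherical function of \cite{Ness}. Every factor representation has a character, and the characters are exactly the spherical functions (see \ref{ss:product}).

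\punct{The Fock space theorem.}

\begin{theorem}\label{th:fock}
Let $G$ be any local group and $\phi$ a spherical function. There exist a compact group $\Gamma$, tame representations $F_0$, $F_1$ of $L$ without nonzero fixed vectors and with commuting unitary actions of $\Gamma$, and an extension $\rho_\phi$ to $G\rtimes L$ of the natural representation of $L$ in the Fock space
$$
\cF=\Sym(F_0)\otimes{\textstyle\bigwedge}(F_1),
$$
with the following properties.

{\rm a)} $\rho_\phi$ commutes with $\Gamma$, and $\rho_\phi(g)(\zeta\cdot m)=\zeta\cdot\rho_\phi(g)m$ for $g\in G(E)$, $m\in\cF(E)$, $\zeta\in\cF(E')$, $E\perp E'$.

{\rm b)} The representations $H_{\phi,\tau}=(\cF\otimes\tau)^\Gamma$, $\tau\in\widehat\Gamma$, are nonzero, irreducible and pairwise inequivalent. The spherical representation with function $\phi$ is $\cF^\Gamma$.

{\rm c)} Every admissible representation with character $\phi$ is the $\Gamma$-invariant part of a representation in a space $\cF\otimes Y$, where $Y$ is a tame representation of $L$ with a commuting action of $\Gamma$. This representation satisfies {\rm a)} with $m\in(\cF\otimes Y)(E)$.
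\end{theorem}

\punct{Tensor groups.}\label{ss:tensor}
Fix $k\ge1$, a finite-dimensional unital real algebra $A$ with an anti-involution $\dagger$, and a homomorphism $\frS_k\to A^\times$ of the symmetric group with $\sigma^\dagger=\sigma^{-1}$. Put
$$
\bfe=\frac1{k!}\sum_{\sigma\in\frS_k}\sigma\otimes\sigma,\qquad
\cA(E)=\bfe\,\bigl(A\otimes\End E^{\otimes k}\bigr)\,\bfe,
$$
and extend $\dagger$ to $\cA(E)$ by transposition. Let $G(E)$ be the identity component of the group of all $g\in1+\cA(E)$ with $g^\dagger g=1$. We call $G=\bigcup G(E)$ a {\it tensor group of degree $k$}. It is a local group.

For instance, let $W=(P\otimes V^{\otimes k})^{\frS_k}$, where $P$ is an orthogonal representation of $\frS_k$. Thus $W$ can be $V^{\otimes k}$ or any Schur functor of $V$. Taking $A=A_0\otimes\End P$ with a suitable $A_0$, we obtain the identity components of the groups of finite matrices
$$
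\OO(W),\quad\UU(W_\C),\quad\GL(W),\quad\GL(W_\C),\quad\Sp(W\oplus W),\quad\UU(W_\C,W_\C),
$$
of the other classical series, and of their products. The algebra $A$ need not be semisimple.

Let $\pi_1,\dots,\pi_s$ be the irreducible unital $*$-representations of $A$ in complex Hilbert spaces. They are finite-dimensional, and $G\rtimes L$ acts unitarily in $W_j=\bfe(\pi_j\otimes\ell_2^{\otimes k})$. For a tuple $\lambda=(\lambda_1,\dots,\lambda_s)$ of Young diagrams put
$$T_\lambda=\bbS_{\lambda_1}(W_1)\otimes\dots\otimes\bbS_{\lambda_s}(W_s).$$
We let $G$ act trivially in $\bbS_\kappa(\ell_2)$.

\punct{Conditionally Gaussian representations.}\label{ss:gauss}
Take a real tame representation $F_\R$ and complex tame representations $F_b$, $F_f$ of $L$, all without nonzero fixed vectors. Let $\xi$ be the standard Gaussian process indexed by $F_\R$. By a polynomial of degree $\le d$ in $\xi$ we mean an element of the sum of the Wiener chaoses of orders $\le d$, see \cite{Jan}.

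An extension to $G\rtimes L$ of the natural representation of $L$ in
$$L^2(\xi)\otimes\Sym(F_b)\otimes{\textstyle\bigwedge}(F_f)$$
is {\it conditionally Gaussian} if each $g\in G$ acts by an operator-valued function
\begin{equation}\label{eq:gauss}
\xi\mapsto e^{i\theta_g(\xi)}\,\mathrm{Weyl}\bigl(\beta_g(\xi)\bigr)B_g\otimes B'_g .
\end{equation}
Here $\theta_g$ is a real polynomial of degree $\le2k$, and $\beta_g$ is an $F_b$-valued polynomial of degree $\le k$. The operators $B_g$, $B'_g$ belong to the Weil and spinor representations (they implement linear Bogoliubov transformations, see \cite{Ner-book}) and do not depend on $\xi$. The vacuum coefficient of (\ref{eq:gauss}) is
\begin{equation}\label{eq:spherical}
\phi(g)=\la B_g\Omega,\Omega\ra\,\la B'_g\Omega,\Omega\ra\;\mathbb E\exp q_g(\xi),
\end{equation}
where $q_g$ is a complex polynomial of degree $\le2k$. Up to a phase, the first two factors are the usual powers of Fredholm determinants.

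\punct{The classification theorem.}

\begin{theorem}\label{th:class}
Let $G$ be a tensor group of degree $k$.

{\rm a)} For every spherical function $\phi$, the representation $\rho_\phi$ is conditionally Gaussian; for $k=1$ one has $F_\R=0$. Conversely, the vacuum coefficient of any conditionally Gaussian representation is a spherical function.

{\rm b)} The representations
\begin{equation}\label{eq:list}
H_{\phi,\tau}\otimes T_\lambda\otimes\bbS_\kappa(\ell_2)
\end{equation}
are irreducible, and they are inequivalent for distinct $(\phi,\tau,\lambda,\kappa)$.

{\rm c)} Every admissible representation with character $\phi$ is a direct sum of representations {\rm(\ref{eq:list})}. In particular, every irreducible admissible representation is in this list.
\end{theorem}

\begin{corollary}\label{cor}
Let $G$ be a tensor group. Admissible representations of $G\rtimes L$ have type I, and there are countably many irreducible ones with a given character. Tensor products of irreducible admissible representations have discrete spectrum. So has the pull-back of an irreducible admissible representation of $G'\rtimes L$, for any local group $G'$, along an $L$-equivariant homomorphism that maps each $G(E)$ continuously to $G'(E)$.
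\end{corollary}

\punct{Method and structure of the paper.}
Section 2 contains definitions. The language of species follows Gu\c t\u a and Maassen \cite{GM}, and our algebras are twisted commutative algebras in the sense of \cite{SS}.

In Section 3 we prove Theorem \ref{th:fock}. A spherical representation turns out to be a commutative algebra. Partial contractions of its vectors form a tensor category, to which we apply the Doplicher--Roberts theorem. The discreteness argument of Lemma \ref{l:discrete} adapts an idea of Okounkov \cite{Oko}; it is also related to the analysis of statistics in \cite{DHR}.

In Section 4 we prove Theorem \ref{th:class}. A generator of the Lie algebra has $k$ row indices and $k$ column indices, and every particle it creates uses some of them. We show that a particle using neither all the row indices nor all the column indices is classical. Hence at most two particles are quantum. Section 5 contains the application to pure pairs and examples.

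\section{Definitions}

\punct{Species.}
A {\it species} $M$ is a functor $K\mapsto M[K]$ from finite sets and bijections to Hilbert spaces and unitary operators. Elements of $K$ are called {\it labels}. Inner products are linear in the first argument.

A tame representation $M$ defines a species. For $K\subset\N$, let $M[K]$ be the subspace on which every diagonal contraction $\mathrm{diag}(t_i)$ acts by $\prod_{i\in K}t_i$. For $m\in M[K]$ and $u\in V^K$, let $m(u)$ be the image of $m$ under $e_i\mapsto u_i$. It is multilinear in $u$, and
$$
\la m(u),m'(u')\ra=\sum_{\sigma:K\simeq K'}\la\sigma m,m'\ra\prod_{i\in K}(u_i,u'_{\sigma i}).
$$
These vectors span the dense subspace $M_{\rm fin}$ of vectors that have finite degree and lie in some $M(E)$. By the Kirillov--Olshanski theorem, tame representations and species are equivalent notions, and we use one letter for both. For an arbitrary subspace $V'\subset V$, let $G(V')=\bigcup_{E\subset V'}G(E)$, and let $M(V')$ be the closure of $\bigcup_{E\subset V'}M(E)$.

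\punct{Operations.}
An {\it operation of type} $(D,S)$ on $M$ is a family of bounded operators $M[D\sqcup K]\to M[S\sqcup K]$, natural in $K$. It {\it annihilates} $D$ and {\it creates} $S$; the labels in $K$ are {\it spectators}. In a product of operations, each factor treats all labels other than its own as spectators. A label created by one factor and annihilated by a factor to its left is {\it contracted}. If $D$ and $S$ are copies of the same set, we may identify them and get an operator in $M[D\sqcup K]$.

\punct{Local algebras.}
Let $R$ be a species with $R[\varnothing]=\C\Omega$ and with a natural, associative, commutative product $R[I]\times R[J]\to R[I\sqcup J]$ having unit $\Omega$. An $R$-module is a species $M$ with a natural, associative, unital action $R[I]\times M[K]\to M[I\sqcup K]$. Write $c(x)m=x\cdot m$. The module is {\it local} if the $c(x)$ are bounded and
\begin{align}
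c(x)^*c(y)&=\la y,x\ra &&\text{if $x$, $y$ have the same labels,}\label{eq:ax1}\\
c(x)^*c(y)&=c(y)c(x)^* &&\text{if $x$, $y$ have disjoint labels.}\label{eq:ax2}
\end{align}
We call $R$ a {\it local algebra} if it is a local module over itself. Morphisms of local modules are bounded natural maps commuting with all $c(x)$ and $c(x)^*$.

\punct{Fock spaces and slices.}\label{ss:slices}
The tensor product of tame representations corresponds to $(M\otimes Y)[K]=\bigoplus_{K=I\sqcup J}M[I]\otimes Y[J]$. Let $F=F_0\oplus F_1$ be a $\mathbb Z_2$-graded species with $F[\varnothing]=0$. Its Fock space $\Sym(F_0)\otimes\bigwedge(F_1)$ corresponds to the species $U=\Sym F$,
$$
U[K]=\bigoplus_{\{B_1,\dots,B_r\}}F[B_1]\otimes\dots\otimes F[B_r].
$$
The sum is over set partitions of $K$, and factors are permuted according to the sign rule. We call the factors {\it particles}. The algebra $U$ acts on $U\otimes Y$. Relations (\ref{eq:ax1}) and (\ref{eq:ax2}) hold there, with a minus sign in (\ref{eq:ax2}) when both vectors are odd.

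For $x\in U[C\sqcup I]$ and $\theta\in U[C]$, we call $c(\theta)^*x\in U[I]$ a {\it slice} of $x$ on $I$. Clearly
\begin{equation}\label{eq:slice}
c\bigl(c(\theta)^*x\bigr)=c(\theta)^*c(x).
\end{equation}
Let $x$ be even, let $\theta_i$ be a homogeneous orthonormal basis of $U[C]$, and put $\zeta_i=c(\theta_i)^*x$. The operation $c(x)^*c(x)$, contracted along $C$, acts in $U[I]$ as $\sum_i\pm\la\,\cdot\,,\zeta_i\ra\zeta_i$, with sign given by the parity of $\zeta_i$. Hence {\it the closure of its range in $U[I]$ is the closed span of the slices of $x$ on $I$.}

\punct{Tensor operators.}\label{ss:calculus}
An operation $T$ of type $(D,S)$ and a tuple $v\in V^{D\sqcup S}$ define an operator in $M_{\rm fin}$:
\begin{equation}\label{eq:Tv}
T(v)\,m(u)=\sum_{\iota:D\hookrightarrow K}\ \prod_{i\in D}(v_i,u_{\iota i})\cdot
(Tm^\iota)\bigl(v|_S,u|_{K\setminus\iota D}\bigr).
\end{equation}
Here $m^\iota$ is $m\in M[K]$ with each label $\iota i$ renamed $i$.

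A {\it tensor operator} with set of {\it legs} $J$ is a collection $T=(T^S)_{S\subset J}$, where the {\it component} $T^S$ is an operation of type $(J\setminus S,S)$. Put $T(v)=\sum_ST^S(v)$ and $(T^*)^S=(T^{J\setminus S})^*$.

Let $\mu$ be a partial matching between the legs of $T$ and those of $T'$. The tensor operator $T\circ_\mu T'$ has the unmatched legs as its legs. Its components are the products of components of $T$ and $T'$ in which the matched legs are contracted, that is, created by $T'$ and annihilated by $T$. Put $\delta_\mu=\prod_{\{i,j\}\in\mu}(v_i,v_j)$. By (\ref{eq:Tv}),
\begin{equation}\label{eq:wick}
T(v)T'(v')=\sum_\mu\delta_\mu\cdot(T\circ_\mu T')(v,v').
\end{equation}
The functions $\delta_\mu$ of distinct perfect matchings are linearly independent. Therefore a sum $\sum_\mu\delta_\mu T_\mu(v)$ over partial matchings determines all components of all the $T_\mu$. In particular, $T(v)$ and $T'(v')$ commute for all $v,v'$ if and only if $T\circ_\mu T'=T'\circ_\mu T$ for all $\mu$. In this case we say that $T$ and $T'$ {\it commute}.

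\section{Proofs: arbitrary local groups}

\punct{Multiplication of vectors.}\label{ss:product}
Let $M$ be an admissible representation with character $\phi$. Moving $g$ to infinity by elements of $\OO(E'^\perp)$, we get
\begin{equation}\label{eq:char}
\la\rho(g)m,m'\ra=\phi(g)\la m,m'\ra,\qquad g\in G(E),\quad m,m'\in M(E'),\quad E\perp E'.
\end{equation}
So $\phi$ is positive definite and $L$-invariant, and $\phi(gg')=\phi(g)\phi(g')$ when $g$, $g'$ have orthogonal supports.

Let $R$ be the cyclic representation of $G$ defined by $\phi$, with cyclic vector $\Omega$, and let $L$ act in $R$ fixing $\Omega$. Continuity is inherited from $M$ through (\ref{eq:char}). This representation is admissible, and it has character $\phi$ by multiplicativity. If $v\in R$ is $L$-fixed, then $\la\rho(g)\Omega,v\ra=\la\rho_\infty(g)\Omega,v\ra=\phi(g)\la\Omega,v\ra$, so $v\in\C\Omega$. Thus $R$ is irreducible, and it is the spherical representation with function $\phi$.

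If $V_1\subset V$ is infinite-dimensional, then $\rho(G(V_1))\Omega$ is total in $R(V_1)$. Indeed, approximate $x\in R(E)$, $E\subset V_1$, by a combination of vectors $\rho(g)\Omega$, and move the supports into $V_1$ by an element of $\OO(E^\perp)$. So for $V_2\perp V_1$, formula (\ref{eq:char}) gives an isometry
$$
R(V_1)\otimes M(V_2)\to M,\qquad \rho(g)\Omega\otimes m\mapsto\rho(g)m .
$$
We write it as $x\otimes m\mapsto x\cdot m$. For $m\in M(E')$ the product does not depend on $V_1,V_2$, as one sees by comparison with the pair $(E'^\perp,E')$. It is associative, commutative on $R$, $L$-equivariant, and $G(V_1)\times G(V_2)$-equivariant. Taking weak limits in $\OO(V_1)\times\OO(V_2)$ for coordinate subspaces $V_1$, $V_2$, we see that it commutes with diagonal contractions. So it adds degrees and maps $R[I]\otimes M[K]$ to $M[I\sqcup K]$.

\begin{lemma}\label{l:local}
$R$ is a local algebra and $M$ is a local $R$-module. Intertwiners between representations with character $\phi$ are morphisms of local modules.
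\end{lemma}

{\sc Proof.} The isometry gives (\ref{eq:ax1}). For $x\in R[I]$, the map $m\mapsto x\cdot m$ from $M((\R^I)^\perp)$ to $M$ intertwines unitary representations of $G((\R^I)^\perp)$. Hence so does its adjoint. If the labels of $y$ are disjoint from $I\sqcup K$, then on $M[I\sqcup K]$ and on $M[K]$ the operator $c(y)$ is the limit of one sequence of linear combinations of elements of $G((\R^{I\sqcup K})^\perp)$. This gives (\ref{eq:ax2}). Finally, an intertwiner and its adjoint both commute with every $c(x)$. \qed

\punct{The category of contractions.}
In this and the next two subsections $R$ is an arbitrary local algebra. Consider the operations
$$
c(x)^*c(y),\qquad x\in R[I\sqcup C],\quad y\in R[J\sqcup C],
$$
contracted along an arbitrary set $C$. They have type $(I,J)$, act in all local modules, and have norm $\le\|x\|\,\|y\|$. Let $\cC(I,J)$ be their closed span, the norm being the supremum over all local modules and all sets of spectators.

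These spaces are stable under adjoints and relabelling. They are also stable under products in which any part of the created labels is contracted, because (\ref{eq:ax2}) gives
$$c(x)^*c(y)\,c(x')^*c(y')=c(xx')^*c(yy').$$
The same formula shows that elements of $\cC$ with disjoint labels commute.

By (\ref{eq:ax1}), $\cC(\varnothing,\varnothing)=\C$. If $T\in\cC(\varnothing,J)$ and $T_0=T-c(T\Omega)$, then $T_0^*T_0$ is a scalar which kills $\Omega$. So $T=c(T\Omega)$. In particular,
\begin{equation}\label{eq:Tc}
Tc(x)=c(Tx)\qquad\text{for }T\in\cC(I,J),\ x\in R[I\sqcup C].
\end{equation}

Form the category whose objects are pairs $(I,p)$, with $p\in\cC(I,I)$ a projection, and whose morphisms $(I,p)\to(J,q)$ are the elements of $q\,\cC(I,J)p$. Put $(I,p)\otimes(J,q)=(I\sqcup J,pq)$, with the symmetry given by relabelling. After adjoining direct sums and subobjects, we get a symmetric tensor $C^*$-category with simple unit. Let $\cD$ be the full subcategory of objects that have conjugates. Each of its objects is a finite direct sum of simple objects of the form $(I,p)$.

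Let $Q_I$ be the projection in $M[I\sqcup K]$ onto the closed span of the ranges of $\cC(I,I)$. It is the strong limit of an approximate unit of $\cC(I,I)$. We have $Q_\varnothing=1$ and $T=Q_JTQ_I$ for $T\in\cC(I,J)$.

\punct{Two properties of the projections $Q_I$.}

\begin{lemma}\label{l:discrete}
$Q_I$ is the supremum of the projections $p$ with $(I,p)\in\cD$.
\end{lemma}

{\sc Proof.} Let $x\in R[I\sqcup C]$. Contracting $c(x)^*c(x)$ along $C$, respectively along $I$, gives commuting self-adjoint elements $\Theta\in\cC(I,I)$ and $\Theta'\in\cC(C,C)$. Let $I_1$, $C_1$ be copies of $I$, $C$, and indicate the labels of copies of $x$ by subscripts. Since the product is commutative,
$$
\Theta x=c(x_{I_1C_1})^*\bigl(x_{IC_1}\cdot x_{I_1C}\bigr)=\Theta'x .
$$
Hence for a Borel set $\Delta\subset\R$ we have $x_\Delta:=1_\Delta(\Theta)x=1_\Delta(\Theta')x$. By (\ref{eq:Tc}) and the functional calculus, $c(x_\Delta)=1_\Delta(\Theta)c(x)$ in every local module. Contracting along $C$ we obtain
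\begin{equation}\label{eq:zigzag}
c(x_\Delta)^*c(x_\Delta)=\Theta\,1_\Delta(\Theta),
\qquad\text{so}\qquad\|\Theta\,1_\Delta(\Theta)\|\le\|x_\Delta\|^2 .
\end{equation}
The same holds for $\Theta'$.

If $t$ lies in the spectrum of $\Theta$ or of $\Theta'$, then shrinking $\Delta$ to $t$ gives $\|x_{\{t\}}\|^2\ge|t|$. The vectors $x_{\{t\}}$ are orthogonal components of $x$, so both spectra are discrete away from $0$. Therefore the spectral projections $p_t$, $p'_t$ for $t\ne0$ belong to $\cC$. The element $c(x_{\{t\}})$ is a morphism from the unit object to $(I,p_t)\otimes(C,p'_t)$. By (\ref{eq:zigzag}), it solves the conjugate equations together with its flip, up to the factor $t$. Thus $(I,p_t)\in\cD$. By polarization, the elements $\Theta$ span a dense subspace of $\cC(I,I)$. \qed

\begin{lemma}\label{l:boolean}
For $S,T\subset K$, the projections $Q_S$, $Q_T$ in $M[K]$ commute, and
$$Q_SQ_T=Q_{S\setminus T}\,Q_{S\cap T}\,Q_{T\setminus S}\le Q_{S\cup T}.$$
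\end{lemma}

{\sc Proof.} For disjoint $S$, $T$ this follows from the properties of products in $\cC$. In general put $B=S\cap T$ and $D=T\setminus S$. Take $a=c(y)^*c(y')\in\cC(S,S)$ and $b=c(x')^*c(x)\in\cC(T,T)$. Then
$$ab=\bigl[c(x'y)^*c(x)\bigr]\,c(y').$$
The labels of $x$ that are not annihilated by $x'y$ are exactly those of $D$. So the bracket is an element of $\cC$ creating $D$, and $Q_Dab=ab$. Passing to approximate units, $Q_SQ_T=Q_DQ_SQ_T$.

In the special case $S=B$, this gives $Q_BQ_{B\sqcup D}=Q_BQ_D$, and by taking adjoints $Q_{B\sqcup D}Q_B=Q_BQ_D$. Using the special case twice,
$$Q_SQ_T=Q_SQ_DQ_T=Q_SQ_BQ_D=Q_{S\setminus T}Q_BQ_D .$$
The inequality follows from the disjoint case. \qed

\punct{Structure of local algebras.}\label{ss:structure}
We use the Doplicher--Roberts theorem (\cite{DR}; see also \cite[Appendix B]{HM}). It says that {\it a symmetric tensor $C^*$-category with simple unit, conjugates, direct sums and subobjects is equivalent, by a unitary symmetric tensor functor, to the category of finite-dimensional unitary representations of a compact group $\Gamma$. Here representations are graded by a central element $\varepsilon\in\Gamma$ with $\varepsilon^2=1$, and the symmetry follows the sign rule.} Let $\omega$ be this equivalence for $\cD$.

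\begin{proposition}\label{pr:structure}
There is a species $F$ of unitary $\Gamma$-modules, with $F[\varnothing]=0$ and graded by $\varepsilon$, such that $R=U^\Gamma$ for $U=\Sym F$. Every irreducible representation of $\Gamma$ occurs in $U$. The functor $Y\mapsto(U\otimes Y)^\Gamma$ is an equivalence from species of unitary $\Gamma$-modules to local $R$-modules.
\end{proposition}

{\sc Proof.} {\it Step 1: extension of a module.} For a local module $M$ and $\tau=(C,p)\in\cD$, put $M_\tau[K]=pM[C\sqcup K]$. This is a $*$-functor of $\tau$. Since $\cD$ is semisimple, there is a unique species $\wt M$ of unitary $\Gamma$-modules with
$$M_\tau[K]=\bigl(\omega(\tau)\otimes\wt M[K]\bigr)^\Gamma$$
naturally in $\tau$. Natural transformations of such functors correspond to $\Gamma$-maps. Taking the unit object, we get $M=\wt M^\Gamma$.

{\it Step 2: the extended product.} For simple $\tau=(C,p)$, the space $\cC(\tau,I):=\cC(C,I)p$ is a Hilbert space, with $T'^*T=\la T,T'\ra p$. Summing over the classes of simple objects, put
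$$U[I]=\bigoplus_\tau\cC(\tau,I)\otimes\omega(\tau).$$
For any $\upsilon\in\cD$, the map $T\otimes m\mapsto Tm$ is an isometry
$$
\bigoplus_\tau\cC(\tau,I)\otimes M_{\upsilon\otimes\tau}[K]\longrightarrow Q_IM_\upsilon[I\sqcup K].
$$
It is onto by Lemma \ref{l:discrete}, and it is natural in $\upsilon$. Its source equals $(\omega(\upsilon)\otimes U[I]\otimes\wt M[K])^\Gamma$. Hence it comes from a unitary $\Gamma$-map
\begin{equation}\label{eq:split}
U[I]\otimes\wt M[K]\simeq Q_I\wt M[I\sqcup K],\qquad\zeta\otimes m\mapsto\zeta\cdot m .
\end{equation}
Elements of $\cC$ with labels in $I$ act on the first factor, by left multiplication. Elements with labels in $K$ act on the second factor. On $U[I]^\Gamma=\cC(\varnothing,I)=R[I]$ we recover the original product.

For $M=R$ we have $\wt R[\varnothing]=\C\Omega$, because $pR[C]$ is the space of morphisms from the unit object to $(C,p)$. Also $Q_{C\sqcup I}=Q_C=1$ on $R_\tau[I]$, so $Q_I=1$ there by Lemma \ref{l:boolean}. Thus (\ref{eq:split}) identifies $U$ with $\wt R$ and gives a product on $U$. The iterated product $\zeta_1\cdot(\zeta_2\cdot m)$ is induced by the operations $T_1T_2=T_2T_1$, where $T_i\in\cC(\tau_i,I_i)$. Since $\omega$ is a symmetric tensor functor, the product is associative and graded commutative.

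{\it Step 3: particles.} By Lemma \ref{l:boolean}, on each joint eigenspace of the $Q_S$ in $\wt M[K]$, the sets $S$ with $Q_S=1$ form a ring of subsets of $K$. Such a ring consists of the unions of its atoms $B_1,\dots,B_r$. Let $K_0=K\setminus\bigcup B_i$.

For $B\ne\varnothing$, let $F[B]\subset U[B]$ be the joint kernel of the $Q_S$ with $\varnothing\ne S\subsetneq B$. Let $Y[K_0]\subset\wt M[K_0]$ be the joint kernel of all $Q_S$ with $S\ne\varnothing$. Applying (\ref{eq:split}) $r$ times, we find that the eigenspace is $F[B_1]\otimes\dots\otimes F[B_r]\otimes Y[K_0]$. Hence $U=\Sym F$ and $\wt M=U\otimes Y$.

{\it Step 4: the equivalence.} A morphism $M\to M'$ commutes with $\cC$. So it extends to a $\Gamma$-map $\wt M\to\wt M'$ commuting with the products and with the $Q_S$, and this map has the form $1\otimes u$ with $u:Y\to Y'$.

Conversely, start with any $Y$ and put $M=(U\otimes Y)^\Gamma$. In $(U\otimes Y)[I\sqcup K]$, an element $c(x)^*c(y)$ of $\cC(I,J)$ kills the summands in which $I$ is not a union of particles. On $U[I]\otimes(U\otimes Y)[K]$ it acts through the first factor. Therefore $M_\tau=(\omega(\tau)\otimes U\otimes Y)^\Gamma$ naturally in $\tau$, and the construction returns $U\otimes Y$ with its standard product. \qed

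\punct{Lifting the group action.}
Return to the notation of \ref{ss:product}. Let $R'\subset R$ be a {\it local subalgebra}, that is, a closed subspecies containing $\Omega$ and stable under $c(x)$ and $c(x)^*$ for $x\in R'$. Apply \ref{ss:structure} to $R'$.

\begin{lemma}\label{l:lift}
A representation $M$ with character $\phi$ extends to a representation in $\wt M=U\otimes Y$ that has character $\phi$ and commutes with $\Gamma$. For $\zeta\in U[I]$, the map $m\mapsto\zeta\cdot m$ from $\wt M((\R^I)^\perp)$ to $\wt M$ commutes with $G((\R^I)^\perp)$. For $\zeta\in R'$ it is the product of {\rm\ref{ss:product}}.
\end{lemma}

{\sc Proof.} Take the labels of all objects of $\cD$ among the odd integers, and let $V'$ be the span of the $e_{2i}$. An isometry $V\simeq V'$ identifies $G\rtimes L$ with $G(V')\rtimes\OO(V')$: on $G(E)$, conjugate by any element of $L$ that agrees with the isometry on $E$.

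The species $K\mapsto M[C\sqcup K]$ corresponds to the part of $M(\R^C\oplus V')$ of degree one in each $e_i$, $i\in C$. This subspace is invariant under $G(V')\rtimes\OO(V')$ and has character $\phi$. By the proof of Lemma \ref{l:local}, the action commutes with all elements of $\cC$ that have odd labels. So it acts in $M_\tau$ naturally in $\tau$, and hence in $\wt M$. The products (\ref{eq:split}) are induced by such elements of $\cC$, which gives the second assertion. The third holds in each $M_\tau$. \qed

{\sc Proof of Theorem \ref{th:fock}.} Take $R'=R$ and $\cF=U=\wt R$. Let $m\in\wt M(E)$ and $\zeta\in U[I]$ with $\R^I\perp E$. The identity $\rho(g)(\zeta\cdot m)=\zeta\cdot\rho(g)m$, $g\in G(E)$, holds by Lemma \ref{l:lift}. Contractions that are the identity on $E$ commute with $G(E)$, and applying them we may replace $\zeta$ by any $\zeta(u)$ with $u_i\perp E$. This proves a) and c).

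As a local module, $H_{\phi,\tau}$ corresponds to the species $Y$ concentrated at $\varnothing$ with $Y[\varnothing]=\tau$. So b) follows from Lemma \ref{l:local}, Proposition \ref{pr:structure} and Schur's lemma. \qed

\section{Proofs: tensor groups}

Now $G$ is a tensor group of degree $k$, and $M$ has character $\phi$. For $\alpha\in A$ and $a,b\in V^{\otimes k}$ put
$$X(\alpha;a,b)=k!\;\bfe\,(\alpha\otimes ab^t-\alpha^\dagger\otimes ba^t)\,\bfe .$$
These elements span the Lie algebra $\frg=\bigcup\frg(E)$. They satisfy
\begin{gather}
X(\alpha;a,b)=-X(\alpha^\dagger;b,a)=X(\sigma\alpha;\sigma a,b),\label{eq:sym}\\
[X(\alpha;a,b),X(\beta;c,d)]=\sum_{\sigma\in\frS_k}(b,\sigma c)\,X(\alpha\sigma\beta;a,d)+\dots,\label{eq:bracket}
\end{gather}
where the dots stand for three similar sums with the factors $(b,\sigma d)$, $(a,\sigma c)$, $(a,\sigma d)$. We use the same letters for elements of $\frg$ and for their skew-adjoint generators.

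\punct{Automatic smoothness.}

\begin{lemma}\label{l:subelliptic}
Let $Z_1,\dots,Z_d$ be linearly independent elements generating the Lie algebra of a connected Lie group. There is $r$ such that, in any unitary representation, $\bigcap_i\Dom Z_i^r$ lies in the domain of every element of the Lie algebra.
\end{lemma}

{\sc Proof.} We use a result of ter Elst and Robinson (\cite{ER}; see also \cite[Theorem 2.3]{Mar}). The subcoercive operator $H=(-1)^r\sum Z_i^{2r}$ is essentially self-adjoint on smooth vectors, and there it satisfies the G\aa rding inequality
$$\|Z_{i_1}\cdots Z_{i_s}u\|^2\le C\bigl(\la Hu,u\ra+\|u\|^2\bigr),\qquad s\le r .$$
The closed form $\sum\|Z_i^ru\|^2$ on $\bigcap\Dom Z_i^r$ defines a self-adjoint extension of $H$. Hence smooth vectors are a core for this form. Choose $r$ so that commutators of length $\le r$ span the Lie algebra. Then every generator is bounded in the form norm on smooth vectors, and it is closed. \qed

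\begin{lemma}\label{l:psi}
For any $E_0\ne0$ and any $r$, there is a nonzero $G(E_0)$-smooth vector $\psi\in R(E_0)$ whose homogeneous components satisfy $\sum_j j^{2r}\|\psi_j\|^2<\infty$.
\end{lemma}

{\sc Proof.} We may assume $E_0=\R^p$. For $n>p$, choose $f\in C_c^\infty(G(\R^n))$ invariant under conjugation by $\OO(n)$, and so close to the delta function that $u=\rho(f)\Omega$ is not orthogonal to $\Omega$. The vector $u\in R(\R^n)$ is $G(\R^n)$-smooth and $\OO(n)$-fixed. Its projection $\psi$ to $R(\R^p)$ is nonzero. It is $G(\R^p)$-smooth, since the projection commutes with $G(\R^p)$.

The odd components of $u$ vanish, and $u_{2m}$ lies in $R[2m]\otimes((\C^n)^{\otimes2m})^{\OO(n)}$. The space of invariant tensors is spanned by the tensors of perfect matchings, and the projection sends these to the corresponding tensors for $\C^p$. Their Gram matrices are simultaneously diagonalizable for all $n$, with eigenvalues $\prod_{(i,j)\in\lambda}(n+2j-i-1)$, where $\lambda\vdash m$; see \cite[Section 3]{ZJ}. Diagrams with more than $p$ rows give eigenvalue $0$ for $\C^p$. Hence
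$$
\|\psi_{2m}\|^2\le\|u\|^2\max_{\lambda}\prod_{(i,j)\in\lambda}\frac{p+2j-i-1}{n+2j-i-1}
\le\|u\|^2\prod_{j=0}^{m-1}\frac{p+2j}{n+2j}=O\bigl(m^{-(n-p)/2}\bigr).
$$
It remains to take $n$ large. \qed

\begin{proposition}\label{pr:smooth}
$M_{\rm fin}$ lies in the domain of every $X\in\frg$.
\end{proposition}

{\sc Proof.} Let $X\in\frg(E)$, and let $m\in M(E)$ have finite degree. Choose $E_0\perp E$ of dimension $2k$, and put $E_1=E\oplus E_0$. For decomposable $a$, $b$, the element $X(\alpha;a,b)$ is supported in a space of dimension $\le2k$. So $\frg(E_0)$ and $\mathfrak{so}(E_1)$ generate the Lie algebra of $G(E_1)\rtimes\SO(E_1)$.

Take $r$ from Lemma \ref{l:subelliptic} and $\psi$ from Lemma \ref{l:psi}. The vector $\psi\cdot m$ is $G(E_0)$-smooth. It lies in $\Dom Z^r$ for $Z\in\mathfrak{so}(E_1)$, since $Z$ has norm $O(j)$ in degree $j$. Hence $\psi\cdot m\in\Dom X$. But multiplication by $\psi$ is a nonzero multiple of an isometric $G(E)$-intertwiner $M(E)\to M$. Therefore $m\in\Dom X$. \qed

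\punct{Expansion of the generators.}
Fix $\alpha$, put $J=\{1,\dots,2k\}$, and write
$$X(v)=X(\alpha;\,v_1\otimes\dots\otimes v_k,\ v_{k+1}\otimes\dots\otimes v_{2k}).$$
We call the two halves of $J$ the {\it slots} of $X$, and denote them also by $a$ and $b$.

\begin{lemma}\label{l:expansion}
On $M_{\rm fin}$ we have $X(v)=\sum_\nu\delta_\nu X_\nu(v)$. Here $\nu$ runs over the partial matchings of $J$, and $X_\nu=-X_\nu^*$ is a tensor operator whose legs are the unmatched elements of $J$.
\end{lemma}

{\sc Proof.} For $m\in M[K]$ and $m'\in M[K']$, the form $\la X(v)m(u),m'(u')\ra$ is multilinear and $L$-invariant in $(v,u,u')$. By classical invariant theory it is a linear combination of the $\delta_\mu$, over perfect matchings $\mu$ of $J\sqcup K\sqcup K'$. The coefficient of $\delta_\mu$ is the value of the form when distinct basis vectors are assigned to the pairs of $\mu$. By the closed graph theorem, it is a bounded form in $(m,m')$.

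This coefficient vanishes if a pair lies in $K'$, because $X(v)m(u)\in M(E)$ for $E=\mathrm{span}(v,u)$. By skew-symmetry it vanishes if a pair lies in $K$. Each remaining matching consists of a matching $\nu$ inside $J$, a set $D\subset J$ matched into $K$, a set $S\subset J$ matched into $K'$, and a bijection between the other labels. Their coefficients define operations $X_\nu^S$, and the sum is the one in (\ref{eq:Tv}). \qed

Thus $M_{\rm fin}$ is $\frg$-invariant, and so consists of smooth vectors.

\punct{Words.}
A {\it word} is a scalar multiple of an iterated contracted product of operators $X_\nu$, with arbitrary $\alpha$ and $\nu$. The empty product is allowed. A word can be evaluated in every representation with character $\phi$. A slot of one of its factors is {\it intact} if all its $k$ elements are legs of the word.

Compare coefficients in (\ref{eq:bracket}), using (\ref{eq:wick}). We get $X_\nu\circ_\mu X'_{\nu'}=X'_{\nu'}\circ_\mu X_\nu$ unless $\mu$ matches a whole slot of $X$ with a whole slot of $X'$. Moving the factors one at a time, we obtain for any two words
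\begin{equation}\label{eq:commute}
T\circ_\mu T'=T'\circ_\mu T\quad\text{unless $\mu$ matches an intact slot with an intact slot.}
\end{equation}
A word without intact slots is called {\it central}. It commutes with all words.

The {\it vector} of a word $T$ with legs $I$ is $t=T^I\Omega\in R[I]$. Let $t^\sharp$ be the vector of $T^*$. If the $v_i$ are orthogonal to the support of $m$, then $X(v)(x\cdot m)=(X(v)x)\cdot m$. Taking coefficients and iterating, we get $T^Sc(x)=c(T^Sx)$ whenever the labels of $x\in R$ include all labels annihilated by $T^S$. In particular,
$$T^I=c(t),\qquad T^\varnothing=c(t^\sharp)^*.$$
So the closed span $R'$ of the vectors of words is a local subalgebra of $R$. We shall see in \ref{ss:integration} that $R'=R$. Until then, $\Gamma$, $U=\Sym F$ and $\wt M=U\otimes Y$ are constructed from $R'$, and we identify $U$ with $U\cdot\Omega\subset\wt R$.

By Lemma \ref{l:lift}, words act in $\wt M$ and commute with $\Gamma$. Moreover, for $\zeta\in U$,
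\begin{equation}\label{eq:P1}
T^S\text{ commutes with $c(\zeta)$ and $c(\zeta)^*$ if the labels of $\zeta$ are spectators.}
\end{equation}
Every irreducible representation of $\Gamma$ occurs in $U$, and $R'=U^\Gamma$. Therefore {\it the slices of the vectors of words are total in $U$}. Together with (\ref{eq:slice}) and (\ref{eq:P1}), this shows that words preserve $U$, and that for $\zeta\in U$
\begin{equation}\label{eq:P2}
T^Sc(\zeta)=c(T^S\zeta)\text{ if all labels annihilated by $T^S$ are labels of $\zeta$.}
\end{equation}

\punct{The classical field.}
Let $U_\cl\subset U$ be the closed span of the slices of the vectors of central words. It is stable under $\Gamma$, products and slices. For $\zeta\in U_\cl[I]$, the vector $Q_S\zeta\in U[S]\otimes U[I\setminus S]$ has all its slices in $U_\cl$. So it lies in $U_\cl[S]\otimes U_\cl[I\setminus S]$. It follows that $U_\cl=\Sym F_\cl$, where $F_\cl=F\cap U_\cl$. Put $F_\qu=F\ominus F_\cl$. We speak of {\it classical} and {\it quantum} particles.

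\begin{lemma}\label{l:classical}
$F_\cl$ is even. There is an antiunitary involutive automorphism $\cJ$ of the algebra $U_\cl$ with the following property. For $\zeta\in U[I]$, define a tensor operator $\Lambda(\zeta)$ with legs $I=D\sqcup S$ by
\begin{equation}\label{eq:Lambda}
\Lambda(\zeta)^S(\eta\cdot m)=\bigl(c(\cJ\eta)^*\zeta\bigr)\cdot m,\qquad\eta\in U_\cl[D],\ m\in\wt M[K],
\end{equation}
and by zero on the orthogonal complement of such vectors. Then $Z=\Lambda(z)$ for every central word $Z$ with vector $z$.
\end{lemma}

{\sc Proof.} Let $Z_i$ be central words with legs $D\sqcup S_i$, $i=1,2$. In the equality $Z_2\circ_DZ_1^*=Z_1^*\circ_DZ_2$, take the component annihilating $S_1$ and creating $S_2$:
\begin{equation}\label{eq:cross}
Z_2^{S_2}(Z_1^{S_1})^*=c(z_1)^*c(z_2).
\end{equation}
For homogeneous $\theta_i\in U[S_i]$ this gives
$$
\bigl\la(Z_1^{S_1})^*\theta_1,(Z_2^{S_2})^*\theta_2\bigr\ra=\la\theta_1z_2,\theta_2z_1\ra
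=(-1)^{|\theta_1||\theta_2|}\bigl\la c(\theta_2)^*z_2,\,c(\theta_1)^*z_1\bigr\ra .
$$
Take $Z_1=Z_2$ and $\theta_1=\theta_2$ odd. Then the two sides have opposite signs, so both vanish. Thus $U_\cl$ is even, and
$$\cJ\bigl(c(\theta)^*z\bigr):=(Z^S)^*\theta$$
is a well-defined antilinear isometry on $U_\cl$. It is natural in the labels, and $\cJ z=z^\sharp$. It is multiplicative by (\ref{eq:P1}) and (\ref{eq:P2}), applied to $Z_1\circ_\varnothing Z_2$.

Applying (\ref{eq:cross}) to $Z^*$ gives
\begin{equation}\label{eq:ZZ}
(Z^S)^*Z^S=c(z^\sharp)^*c(z^\sharp)\in\cC(D,D).
\end{equation}
By \ref{ss:slices}, the closure of $(Z^S)^*U[S]$ is therefore the closed span of the slices of $z^\sharp$ on $D$. So the range of $\cJ$ is $U_\cl$, and $Z^S$ kills $U[D]\ominus U_\cl[D]$. For $\eta\in U_\cl[D]$, the definition of $\cJ$ reads
\begin{equation}\label{eq:ZJ}
\la Z^S\eta,\theta\ra=\la z,\ \theta\cdot\cJ^{-1}\eta\ra .
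\end{equation}
Let $\theta\in U_\cl[S]$. Apply (\ref{eq:ZJ}) to $Z^*$, conjugate, and use $z^\sharp=\cJ z$. This gives $\la Z^S\eta,\theta\ra=\la z,\cJ^{-2}\theta\cdot\cJ^{-1}\eta\ra$. Hence $\theta-\cJ^{-2}\theta$ is orthogonal to all slices of all $z$, and $\cJ^2=1$.

Finally, $Z^S=Z^SQ_D$ by (\ref{eq:ZZ}). Now (\ref{eq:split}), (\ref{eq:P2}) and (\ref{eq:ZJ}) give $Z=\Lambda(z)$. \qed

The involution $\cJ$ preserves $F_\cl$, which is the orthogonal complement of the products and of $\Omega$. Let $F_\R$ be its real part, and let $\xi$ be the Gaussian process indexed by $F_\R$. The Wiener--It\^o isomorphism gives
$$\wt M=L^2(\xi)\otimes\Sym F_\qu\otimes Y .$$
Formula (\ref{eq:Lambda}) is Wick's product formula \cite{Jan}. It says that {\it $\Lambda(\zeta)(v)$ is multiplication by $\zeta(v)$, pointwise in $\xi$ and by the Fock product in $\Sym F_\qu$.} In particular, the $\Lambda(\zeta)$ with even $\zeta$ commute with each other.

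If $\zeta=c(\theta)^*z$ with $\theta\in U[C]$, then $\Lambda(\zeta)^S=c(\theta)^*Z^{C\sqcup S}$. By (\ref{eq:commute}), (\ref{eq:P1}) and continuity,
\begin{equation}\label{eq:central}
\Lambda(\zeta)\text{ commutes with all words if }\zeta\in U_\cl .
\end{equation}

\punct{Quantum particles occupy whole slots.}

\begin{lemma}\label{l:slot}
Let $T$ be a word with legs $D\sqcup S$ and vector $t$. Suppose that $D$ contains no intact slot. Then

{\rm a)} all slices of $t$ on $D$ lie in $U_\cl[D]$;

{\rm b)} $T^S=\Lambda(t)^S$.
\end{lemma}

{\sc Proof.} The word $Z=T^*\circ_ST$ is central, and its legs are two copies of $D$. By Lemma \ref{l:classical}, its components create and annihilate classical particles only.

One component of $Z$ is $c(t)^*c(t)$, contracted along $S$. By \ref{ss:slices}, this gives a).

Another component is $(T^S)^*T^S$. So $T^S$ vanishes on the orthogonal complement of $U_\cl[D]\cdot\wt M[K]$. For $\eta\in U_\cl[D]$, apply the creation components of $T\circ_D\Lambda(\eta)=\Lambda(\eta)\circ_DT$ to $\Omega$. We get $T^S\eta=c(\cJ\eta)^*t$, and (\ref{eq:P2}) gives b). \qed

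Let $x_\nu$ be the vector of $X_\nu$. By Lemma \ref{l:slot}a, the labels of each quantum particle of $x_\nu$ contain a slot. Hence
$$x_\nu=x_\nu^{(0)}+x_\nu^{(1)}+x_\nu^{(2)},$$
where the superscript is the number of quantum particles. These three terms contain at most $2k$, $k$ and $0$ classical particles, respectively. The quantum particle of $x_\nu^{(1)}$ is even, because $x_\nu$ and $F_\cl$ are even.

For $\eta\in U_\cl$, contract all legs of $X_\nu$ with all legs of $\Lambda(\eta)$. Then (\ref{eq:central}) gives $-\la\eta,x_\nu^{(0)}\ra=\la\eta,\cJ x_\nu^{(0)}\ra$. So $x_\nu^{(0)}$ is purely imaginary, and the tensor operator
$$
X'_\nu=X_\nu-\Lambda(x_\nu)+\Lambda\bigl(x_\nu^{(1)}+x_\nu^{(2)}\bigr)^*
$$
is skew. Each nonzero component of the last term annihilates a quantum particle, hence a slot. By Lemma \ref{l:slot}b, each nonzero component of $X'_\nu$ annihilates a slot. By skewness it also creates a slot. So $X'_\nu=0$ for $\nu\ne\varnothing$, and $X'_\varnothing$ has just two components: an operation $N$ of type $(b,a)$, and $-N^*$.

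\begin{lemma}\label{l:derivation}
$N$ kills $F_\cl$ and preserves $F_\qu$ and $Y$. The operator $N(v)$ acts in $\Sym F\otimes Y$ as a derivation, and its action in $F$ does not depend on $M$.
\end{lemma}

{\sc Proof.} We omit the subscript $\nu=\varnothing$. Properties (\ref{eq:P1}) and (\ref{eq:P2}) hold for $N$, since they hold for each of its three terms. We claim that
\begin{equation}\label{eq:cut}
Nc(\zeta)=0\qquad\text{if }\zeta\in U[I]\text{ and }\varnothing\ne I\cap b\ne b .
\end{equation}
By (\ref{eq:slice}) and (\ref{eq:P1}), we may take $\zeta$ to be the vector $t$ of a word $T$. Put $\mu=I\cap b$. Since $|\mu|<k$, we have $X\circ_\mu T=T\circ_\mu X$. Taking one component,
$$
X^ac(t)=T^{I\setminus\mu}X^{a\sqcup\mu}
=\Lambda(t)^{I\setminus\mu}\Lambda(x)^{a\sqcup\mu}=\Lambda(x)^ac(t).
$$
The second equality is Lemma \ref{l:slot}b, since the annihilated sets $\mu$ and $b\setminus\mu$ have fewer than $k$ elements. The third holds because $\Lambda(t)$ and $\Lambda(x)$ commute. The remaining term of $N$ annihilates a particle whose set of labels is exactly $b$, and $t\cdot m$ has no such particle. This proves (\ref{eq:cut}).

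Consider a vector $f_1\cdots f_r\cdot y$ with $f_i\in F$, $y\in Y$. By (\ref{eq:cut}), $N$ kills it unless $b$ lies among the labels of a single factor. In that case $N$ acts on this factor alone, by (\ref{eq:P1}) and (\ref{eq:P2}). In particular, $N$ does not decrease the number of particles. The same argument applies to $N^*$, with $a$ and $b$ interchanged. Hence $N$ preserves the number of particles, and so preserves $F$ and $Y$. By (\ref{eq:Tv}), $N(v)$ is a derivation.

Finally, let $f\in F_\cl$ have labels containing $b$. By (\ref{eq:central}), $X'$ commutes with $\Lambda(f)$. Apply the creation components of $X'\circ_b\Lambda(f)=\Lambda(f)\circ_bX'$ to $\Omega$. Since $X'$ has no component creating all its legs, we get $Nf=0$. Likewise $N^*$ kills $F_\cl$, so $N$ preserves $F_\qu$. \qed

\punct{Integration.}\label{ss:integration}
Let $F_b$, $F_f$ be the even and odd parts of $F_\qu$. We have shown that each $X\in\frg$ acts in $\wt M_{\rm fin}$ by a function of $\xi$ of the form
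\begin{equation}\label{eq:final}
X(\xi)=ih(\xi)+\mathsf a^*(\eta(\xi))-\mathsf a(\eta(\xi))+X_b+X_f+X_Y .
\end{equation}
Here $h$ is a real polynomial of degree $\le2k$, $\eta$ is an $F_b$-valued polynomial of degree $\le k$, and $\mathsf a^*$, $\mathsf a$ are creation and annihilation operators. The terms $X_b$, $X_f$ are quadratic boson and fermion operators independent of $\xi$; they come from $x^{(2)}$ and from $N$ on $F_\qu$. The term $X_Y$ acts in $Y$ and preserves degrees. Only $X_Y$ depends on $M$.

We check that $X$ is essentially skew-adjoint on $\wt M_{\rm fin}$. It suffices to work in $\wt M(E)$, where $X\in\frg(E)$. Let $P_n$ be the part of degree $\le n$ of $(\Sym F_\qu\otimes Y)(E)$. The norm of $X(\xi)$ on $P_n$ is at most $C_nw(\xi)$, where $w=1+|h|+\|\eta\|\in L^4$. Polynomials are dense in $L^4(\xi;P_n)$. So the closure of $X$ is defined on $L^4(\xi;P_n)$ and acts there pointwise.

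Take $m\in P_n$ and a bounded function $f(\xi)$ on whose support $w$ is bounded. All particles occurring in the vectors $X(\xi)^jm$ have degree $\le\max(n,2k)$, and the factor in $Y$ has degree $\le n$. On such vectors, for $\xi$ in the support of $f$, the operator $X(\xi)$ is bounded by a constant times one plus the number of particles. It raises this number by at most two. Hence $f\cdot m$ is an analytic vector. These vectors are total, and Nelson's theorem applies.

Therefore $\rho(\exp X)$ is the pointwise exponential of (\ref{eq:final}). By the Weyl relations, it is the tensor product of $\exp X_Y$ with an operator (\ref{eq:gauss}), in which $\beta$ is real-linear in $\eta$ and $\theta-h$ is a quadratic form in $\eta$. Operators (\ref{eq:gauss}) form a group, and exponentials generate $G$.

Apply this first to $M=R$. The vector $\Omega\in Y$ is killed by every $X_Y$, so $U=U\cdot\Omega$ is $G$-invariant. Then $R'=U^\Gamma$ is $G$-invariant too, and it contains the cyclic vector $\Omega$. Thus $R'=R$. So $U$ is the space $\cF$ of Theorem \ref{th:fock}, and $\rho_\phi$ is conditionally Gaussian. For $k=1$ central words have no legs, so $F_\R=0$.

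Conversely, in a conditionally Gaussian representation the $L$-fixed vectors are the multiples of the vacuum. So the cyclic span of the vacuum is irreducible. This proves Theorem \ref{th:class}a.

For an arbitrary $M$ with character $\phi$ we now have
\begin{equation}\label{eq:factor}
M=(\cF\otimes Y)^\Gamma,\qquad\rho=\rho_\phi\otimes\rho_Y,
\end{equation}
where $\rho_Y$ is a representation of $G\rtimes L$ that commutes with $\Gamma$ and has generators $X_Y$.

\punct{The factor $Y$.}
Write $N(\alpha)$ for the operation $N$ on $Y$ attached to $\alpha$. By (\ref{eq:sym}) and skewness,
\begin{gather*}
X_Y(\alpha;a,b)=N(\alpha)(a,b)-N(\alpha^\dagger)(b,a),\\
N(\alpha)^*=N(\alpha^\dagger),\qquad N(\sigma\alpha)=\sigma N(\alpha),
\end{gather*}
where $\sigma$ permutes the created labels. Let $\mu$ be a partial matching between the slots $b$ and $c$ in (\ref{eq:bracket}). Take the coefficient of $\delta_\mu$, and in it the component that creates $a$ and annihilates $d$. There are three cases.

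\smallskip
--- If $\mu$ is empty, we find that $N(\alpha)$ and $N(\beta)$ commute on disjoint labels.

--- If $0<|\mu|<k$, their product contracted along $\mu$ is zero.

--- If $\mu$ is the order-preserving bijection, then $N(\alpha)N(\beta)=N(\alpha\beta)$.
\smallskip

Thus every numbered $k$-element subset $B\subset K$ gives a $*$-representation $N_B$ of $A$ in $Y[K]$. The projection $p_B=N_B(1)$ does not depend on the numbering, and on its range the permutations of $B$ act through $\frS_k\to A^\times$. The representations for disjoint subsets commute, and $p_Bp_{B'}=0$ if $B\ne B'$ intersect.

So the joint eigenspaces of the $p_B$ are indexed by families of disjoint $k$-element subsets. The eigenspace of a family with $r$ members is a unital $*$-module over $A^{\otimes r}$. Decompose it into the modules $\pi_{j_1}\otimes\dots\otimes\pi_{j_r}$. In terms of tame representations we obtain
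$$
Y=\bigoplus_{\mathbf r=(r_1,\dots,r_s)}
\bigl(W_1^{\otimes r_1}\otimes\dots\otimes W_s^{\otimes r_s}\otimes Y_{\mathbf r}\bigr)^{\frS_{r_1}\times\dots\times\frS_{r_s}} .
$$
By (\ref{eq:Tv}), $G$ acts in the $W_j$ as in \ref{ss:tensor}, and trivially in the multiplicity spaces $Y_{\mathbf r}$. Each $Y_{\mathbf r}$ is a representation of $\Gamma\times\prod\frS_{r_j}\times L$, tame on $L$, and so is a direct sum of irreducible ones. Hence $Y$ is a direct sum of representations
\begin{equation}\label{eq:Y}
\tau\otimes T_\lambda\otimes\bbS_\kappa(\ell_2)
\end{equation}
of $\Gamma\times(G\rtimes L)$. Together with (\ref{eq:factor}), this proves Theorem \ref{th:class}c.

An intertwiner between representations (\ref{eq:Y}) commutes with all $N_B(\alpha)$, so it comes from intertwiners of the spaces $Y_{\mathbf r}$. Hence the representations (\ref{eq:Y}) are irreducible and pairwise inequivalent.

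Let $Y$, $Y'$ be two of them. The group $G(E)$ acts trivially in $Y(E')$ for $E'\perp E$. So $(\cF\otimes Y)^\Gamma$ has character $\phi$, and its product from \ref{ss:product} is the standard one. By Lemma \ref{l:local} and Proposition \ref{pr:structure}, any intertwiner $(\cF\otimes Y)^\Gamma\to(\cF\otimes Y')^\Gamma$ is the restriction of some $1\otimes u$, where $u$ commutes with $\Gamma\times L$. Then $1\otimes(u\rho_Y(g)-\rho_{Y'}(g)u)$ vanishes on $(\cF\otimes Y)^\Gamma$. Since $\cF$ contains every irreducible representation of $\Gamma$, it follows that $u$ is an intertwiner. Representations with different characters are inequivalent. This proves Theorem \ref{th:class}b. \qed

{\sc Proof of Corollary \ref{cor}.} Factor representations have characters. So do the tensor products and pull-backs in question, by (\ref{eq:char}). Theorem \ref{th:class}c applies to all of them. Since $R$ is separable, so are the algebras $\cC(I,I)$. They therefore have countably many classes of projections, and $\widehat\Gamma$ is countable. \qed

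\section{Discussion}

\punct{Pure pairs.}
Let $(G,K)$ be a pure pair in the sense of \cite{Ner}, for example one of Olshanski's twenty symmetric pairs of infinite rank. Embed $L$ diagonally in $K$ by real matrices. Then $L$ acts in the defining spaces of $G$ by matrices $1_m\otimes l$, and the identity component $G^0$ is a tensor group of degree $1$. The image $G^1$ of $G^0\rtimes L$ in $G$ has finite index.

Let $\rho$ be a representation of $(G,K)$ in which the operators $\rho_\infty(g)$ are scalar. By Theorem \ref{th:class}, its restriction to $G^1$ is a direct sum of representations from a countable list determined by $\phi$. Now $\rho$ embeds in the representation induced from this restriction, and induction from a subgroup of finite index preserves finite length. So $\rho$ is also a direct sum of irreducible representations from a countable list.

This proves conjectures a) and b) of \cite[4.1]{Ner} for pure pairs. Theorem \ref{th:class}a gives, on $G^0$, the Fock realization predicted in conjecture d).

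Conjecture c) follows for embeddings of pure pairs $(G,K)\to(G',K')$ in which $K\to K'$ has no identity blocks. Indeed, $G'$ is then a local group for the same $L$, and $G'(E)$ is the centralizer of $\OO(E^\perp)$. So $G(E)$ is mapped into $G'(E)$, and the restriction of an irreducible representation has a character.

\punct{Identity blocks.}
Some condition of this kind is necessary. Embed $\GL(\infty,\R)$ in $\GL(1+\infty,\R)$ by $g\mapsto\mathrm{diag}(|\det g|,g)$, and let the larger group act in $L^2$ of the Gaussian measure on $\R\times\R^\infty$. For the restriction, $\rho_\infty(g)$ is a nonzero multiple of the dilation of the first coordinate by $|\det g|$. A nontrivial dilation has no eigenvectors. So the spherical subrepresentation of the larger group has a restriction with no irreducible subrepresentations.

\punct{The classical field cannot be removed.}
Let $G$ be the group of finite unitary matrices in $\ell_2(\N^k)$, and let $\xi=(\xi_1,\xi_2,\dots)$ be a standard Gaussian sequence. Put $F_b=\ell_2^{\otimes k}$ and $F_f=0$. Let $B_g$ be the second quantization of $g$, and set
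$$\beta_g=(g-1)\xi^{\otimes k},\qquad\theta_g=\mathrm{Im}\,\la(g-1)\xi^{\otimes k},\xi^{\otimes k}\ra .$$
This is a conditionally Gaussian representation, with spherical function
$$\phi(g)=\mathbb E\exp\la(g-1)\xi^{\otimes k},\xi^{\otimes k}\ra .$$
If $g$ multiplies $e_1^{\otimes k}$ by $e^{it}$ and fixes the other basis vectors, then $\phi(g)=\mathbb E\exp\bigl((e^{it}-1)\xi_1^{2k}\bigr)$. For $k\ge2$ this function is not analytic at $t=0$, because $\mathbb E\,\xi_1^{2kn}=(2kn-1)!!$ grows faster than $C^nn!$ for every $C$. On the other hand, the vacuum is an analytic vector of (\ref{eq:final}) when $F_\R=0$. So in every degree $k\ge2$ there are spherical functions that need the classical field.

\punct{The embedding $l\mapsto l^{\otimes k}$ of $\UU(\infty)$.}
For the same $G$, consider the pair $(G\rtimes\UU(\infty),\UU(\infty))$; the case $k=2$ is the example of \cite[4.2]{Ner}. The operators $\rho_\infty(g)$ commute with $\UU(\infty)$, so they are scalar in a spherical representation of this pair. Hence its spherical functions are exactly the $\UU(\infty)$-invariant functions among those of Theorem \ref{th:class}a.

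\punct{What remains open.}
We identify the spherical functions as the vacuum coefficients (\ref{eq:spherical}), but we do not give normal forms for the data $\theta$, $\beta$, $B$, $B'$. We also do not treat the non-pure pairs of \cite{Ner}, in which elements with orthogonal supports need not commute.

\end{document}
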